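\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\mb}{\mathbf}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ok}{\omega_{\mathbf{k}}}
\newcommand{\gk}{\gamma_{\mathbf{k}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Exact vacuum and screening in background independent scalar field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyze the position space polymer quantization of the scalar field in the true ground state of its Hamiltonian, with estimates that are uniform in the size of the graph and in the bare mass. For every value of the polymer scale the propagator stays bounded at small momentum, so the field is screened and has no massless pole. At weak coupling the screening scale is exponentially small. Above that scale the mean dispersion relation has no cubic term at any order in the coupling. The polymer correction is instead a momentum independent change of speed, which we compute. At high energy the vacuum commutator and anti-commutator of the Fock operators both tend to zero, so the fermionic behavior seen in trial states does not survive.
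\end{abstract}

\maketitle

\section{Introduction}

Many approaches to quantum gravity bring a new scale into the quantization of matter, and its effects are normally sought at high energy. Polymer quantization, which grew out of loop quantum gravity \cite{AFW}, is a concrete example. Its inner product makes no use of a metric, and the price is that a field can change its value only in finite steps.

A rough estimate suggests that these steps also matter at low energy. In three space dimensions the vacuum fluctuation of a massless field, averaged over a region of size $r$, is
\begin{equation*}
\delta\phi\simeq 1/r,
\end{equation*}
whereas the step does not depend on $r$. At long distances the field thus fluctuates by much less than one step, and it may lock onto one of its allowed values. A locked field carries no massless waves. An expansion in the step size cannot decide whether this happens.

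Husain and Kreienbuehl \cite{HK} defined Fock operators and a Hamiltonian for a scalar field polymerized at each point of a graph. In Gaussian trial states they found that the commutator of these operators tends to $0$ at high energy and the anti-commutator to $1/2$. They also obtained the dispersion relation $E^2=|\kk|^2-|\kk|^3/(2M)+\cdots$, where $M$ is the polymer scale. The true ground state and the propagator were left open. Arzano and Letizia \cite{AL} used one-particle trial states and found a cubic term of the opposite sign. Hossain, Husain and Seahra \cite{HHS} solved a different model, in which each Fourier mode is polymerized separately, and obtained $E^2=|\kk|^2-|\kk|^3/M+\cdots$. Later work on particle detectors \cite{Kaj,HL} is based on that model. All three dispersion relations describe a massless particle.

In this paper we treat the Hamiltonian of Ref.~\cite{HK} on a cubic graph of spacing $a$ in its exact ground state. The only coupling is $g=1/(aM)$. Our main result is that, for every $g>0$ and $\kk\neq0$, the Euclidean propagator obeys
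\begin{equation}\label{main}
\begin{split}
D(\kk,\nu)&\le\frac{1}{\nu^2+\max(\ok^2,\mu^2)},\\
\mu&=c\,a^{-1}e^{-C/g}.
\end{split}
\end{equation}
Here and below, $c$ and $C$ are positive numerical constants. They may change from line to line, but never depend on $g$, $\kk$, the bare mass or the size of the graph. We also determine what replaces the cubic term and the fermionic limit.

The mechanism behind Eq.~\eqref{main} is known from other settings. Fisher and Weeks \cite{FW} and Fradkin \cite{Fr} argued on physical grounds that quantum crystal surfaces are never rough at zero temperature, and Polyakov's mass generation \cite{Pol} is closely related. The nearest theorems concern classical three dimensional models. G\"opfert and Mack \cite{GM} used cluster expansions to prove screening for the discrete Gaussian model at high temperature, and an area law at all couplings for the dual Villain gauge theory. Tomar \cite{Tom} recently extended the area law to the Wilson action. Our problem has continuous time, a non-Gaussian kinetic term and a long range gradient term, and our proof needs no expansion. It combines a correlation inequality of Ginibre type \cite{Gin} with Dyson's strategy of comparison with a hierarchical model \cite{Dy}.

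The paper is arranged as follows. Section II fixes the variables and the Hamiltonian. In Sec.~III we identify the vacuum and derive the expectation values of the Fock operators and the dispersion relation. Section IV proves Eq.~\eqref{main}. Section V discusses the results and their limits.

\section{Polymer variables and Fock operators}

Let the graph be a periodic cubic lattice with $N=S^3$ points $\mb{x}_j$, where $S\ge2$, in a box of volume $V=(Sa)^3$. Following Ref.~\cite{HK}, the Hilbert space has an orthonormal basis labeled by arbitrary real field values at the $N$ points. The operator $\Phi_j$ multiplies by the value at $\mb{x}_j$, the operator $U_j$ lowers this value by $\lambda/V$, and the momentum is $P_j=(U_j-U_j^\dagger)/(2i\lambda)$.

We set $\phi_j=\sqrt V\Phi_j$ and $p_j=\sqrt VP_j$, and define
\begin{equation*}
M=\frac{V}{\lambda^2},\qquad g=\frac1{aM},\qquad \gk=\frac{\ok}{M},
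\end{equation*}
where $\ok^2=|\kk|^2+m^2$. The momentum $\kk$ runs over the $N$ box momenta with components in $(-\pi/a,\pi/a]$. All others repeat the same plane waves on the graph. The bare mass satisfies $0<m\le1/a$ and serves as a regulator, so that
\begin{equation*}
\ok\le6/a,\qquad \gk\le6g.
\end{equation*}
Since our bounds are uniform, they persist in any limit $m\to0$ and $N\to\infty$ at fixed $g$. This is the limit in which the corrections found in Ref.~\cite{HK} remain finite.

With $\phi_\kk=N^{-1/2}\sum_je^{-i\kk\mb{x}_j}\phi_j$, and likewise for $p_\kk$, the Fock operators of Ref.~\cite{HK} at $t=0$ are
\begin{equation*}
A_\kk=\frac{\ok\phi_\kk+ip_\kk}{\sqrt{2\ok}},\quad
[A_\kk,A_\kk^\dagger]=\sum_j\frac{U_j+U_j^\dagger}{2N}.
\end{equation*}
In the Hamiltonian the mixed terms cancel between $\kk$ and $-\kk$, leaving
\begin{equation*}
H=\sum_\kk\frac{\ok}{2}\{A_\kk,A_\kk^\dagger\}
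=\frac12\sum_jp_j^2+\frac12(\phi,\omega^2\phi).
\end{equation*}
Here $\omega^2$ is the real symmetric matrix with eigenvalues $\ok^2$, and $(\cdot,\cdot)$ is the scalar product on $\mathbb{R}^N$.

Only the squares $U_j^2\equiv e^{i\theta_j}$ occur in $H$. Put $J=M/4$ and $K=\omega^2/J$. Then $H$ preserves each sector in which $\phi_j=J^{-1/2}(n_j+\alpha_j)$, with $n\in\ZZ^N$ and $\alpha\in[0,1)^N$ fixed. In this sector it reads
\begin{equation}\label{H}
H_\alpha=J\sum_j(1-\cos\theta_j)+\frac12\big(n+\alpha,K(n+\alpha)\big).
\end{equation}
Since $n_j=i\partial/\partial\theta_j$, this is a Schr\"odinger operator on the $N$-torus with a constant vector potential $\alpha$. Its spectrum is discrete. For a single oscillator these sectors are familiar \cite{HHS,BPV}.

\section{Vacuum and excitations}

\subsection{Vacuum state}

By the Perron--Frobenius theorem, $H_0$ has a unique ground state $\Omega$, which is strictly positive in both the $n$ and the $\theta$ representation. Call its energy $E_{\rm vac}$. The diamagnetic inequality says that the energy of any $\psi(\theta)$ under $H_\alpha$ is at least that of $|\psi|$ under $H_0$. Hence
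\begin{equation}\label{dia}
H_\alpha\ge E_{\rm vac}\quad\text{for all }\alpha\in\mathbb{R}^N.
\end{equation}
Equality requires $\psi\propto e^{i(\alpha,\theta)}\Omega$, which is single valued only for integer $\alpha$. Thus $\Omega$ is the unique vacuum in the whole polymer Hilbert space of the graph. It is invariant under translations and under $n\to-n$. We write $\av{\cdot}$ for its expectation values and define
\begin{equation*}
w=\av{\cos\theta_j}.
\end{equation*}

We need three estimates on this state. The first is
\begin{equation}\label{Evac}
E_{\rm vac}\le\frac12\sum_\kk\ok .
\end{equation}
To see it, let $G(\theta)$ be the Gaussian ground state on $\mathbb{R}^N$ obtained by replacing $1-\cos\theta_j$ with the larger function $\theta_j^2/2$. Use as a trial state the square root of $\sum_{q\in\ZZ^N}G(\theta+2\pi q)^2$. By the Cauchy--Schwarz inequality, this periodization does not increase the gradient energy.

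The second estimate is useful at large $g$. The trial state $n=0$ gives $E_{\rm vac}\le NJ$, that is, $\av{(n,Kn)}\le2NJw$. Since $|\kk|^2\ge4a^{-2}\sum_i\sin^2(k_ia/2)$, the matrix $K$ is at least $4g/a$ times the nearest neighbor Laplacian. One of the $3N$ bonds $jl$ therefore has $\av{(n_j-n_l)^2}\le w/(24g^2)$. Let $\Pi$ project onto $n_j\neq n_l$. The shift $e^{i\theta_j}$ maps the kernel of $\Pi$ into its range, so $w^2\le4\av{\Pi}\le w/(6g^2)$. Therefore
\begin{equation}\label{wlarge}
0\le w\le\frac1{6g^2}.
\end{equation}

The third estimate, of Agmon type, is useful at small $g$. Fix $j$ and write $\theta=\theta_j$ and $v=1-\cos\theta$. Let $\chi(\theta)$ be real, smooth and periodic. Shifting the argument $\theta$ of the state $\chi\Omega$ by $s$ leaves the second term of Eq.~\eqref{H} unchanged. The resulting state cannot have energy below $E_{\rm vac}$, so
\begin{equation*}
\frac{K_{jj}}2\av{\chi'^2}+J\big\langle\chi^2[\cos\theta-\cos(\theta+s)]\big\rangle\ge0.
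\end{equation*}
Take $\chi(\theta)=h(\theta)u(\theta+s)$, where $u$ is the normalized periodized Gaussian for one oscillator of frequency $\sqrt{JK_{jj}}$. Integrate over $s\in[0,2\pi]$ and use the one-site version of Eq.~\eqref{Evac}. With $\eta=\sqrt{K_{jj}/J}\le24g$, the result is
\begin{equation*}
\av{h^2v}\le\frac\eta2\av{h^2}+\frac{\eta^2}2\av{h'^2}.
\end{equation*}
For $h=e^{tv/2}$ we have $h'^2\le t^2vh^2/2$. Thus $\av{ve^{tv}}\le\eta\av{e^{tv}}$ for $0\le t\le1/\eta$, and integration in $t$ gives
\begin{equation}\label{tail}
\Big\langle\exp\frac{1-\cos\theta_j}{24g}\Big\rangle\le e.
\end{equation}
In particular, $1-w\le Cg$ and $\av{(\cos\theta_j-w)^2}\le Cg^2$.

\subsection{Propagator and sum rules}

Let $|r\rangle$ be the excited states of $H_0$, and let $E_r>0$ be their energies above the vacuum. The Euclidean propagator is
\begin{equation*}
D(\kk,\nu)=\sum_r\frac{Z_r}{\nu^2+E_r^2},\quad
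Z_r=2E_r|\langle r|\phi_\kk|\Omega\rangle|^2 .
\end{equation*}
A free field has a single pole, with $E_r=\ok$ and $Z_r=1$. We define the moments $I_s=\sum_rZ_rE_r^s$ and write $D_\kk=D(\kk,0)=I_{-2}$.

For real $f$ let $\phi(f)=\sum_jf_j\phi_j$. Because $H$ is real and translation invariant, we may compute the weights with $\phi(f)$ in place of $\phi_\kk$, where $f$ is any unit vector in the span of $\cos\kk\mb{x}_j$ and $\sin\kk\mb{x}_j$. We call such an $f$ a mode function.

For general real $f$, define the static response
\begin{equation*}
D(f)=2\sum_r\frac{|\langle r|\phi(f)|\Omega\rangle|^2}{E_r}.
\end{equation*}
This is a nonnegative quadratic form, equal to $D_\kk$ on a mode function. Adding $-\epsilon\phi(f)$ to $H_0$ lowers the ground state energy by $\epsilon^2D(f)/2$ at second order. Completing the square and using Eq.~\eqref{dia} shows that it is lowered by at most $\epsilon^2(f,\omega^{-2}f)/2$. Hence
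\begin{equation}\label{gauss}
D(f)\le(f,\omega^{-2}f),\qquad D_\kk\le\ok^{-2}.
\end{equation}

For a Hermitian operator $O$ we have
\begin{equation}\label{double}
2\sum_rE_r|\langle r|O|\Omega\rangle|^2=\av{[O,[H,O]]}.
\end{equation}
If $O$ is a function of $\theta$, the right hand side equals $\av{(\nabla O,K\nabla O)}$. The velocity is $\dot\phi_j=i[H,\phi_j]=\sqrt J\sin\theta_j$. Taking $O=\phi(f)$ and then $O=\dot\phi(f)$, for a mode function $f$, gives
\begin{equation}\label{sumrules}
I_0=w,\qquad I_2=\av{(f\cos\theta,\omega^2f\cos\theta)},
\end{equation}
where the product $f\cos\theta$ is taken site by site. It follows that $I_2\le36/a^2$. Splitting $\cos\theta_j$ into its mean and its fluctuation, and using Eq.~\eqref{tail}, we also get
\begin{equation}\label{I2}
I_2\le w^2\ok^2+Cg^2/a^2.
\end{equation}
Finally, $I_{-1}=2\av{\phi(f)^2}$ and $I_1=2\av{\dot\phi(f)^2}$.

\subsection{Expectation values}

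Each $U_j$ changes $\alpha_j$ by $1/2$. In the vacuum, therefore, $U_j$ and $\phi_lp_j$ have zero expectation value, and so does $p_jp_l$ for $j\ne l$. Using $\av{p_j^2}=2J(1-w)$, we obtain the exact formulas
\begin{equation}\label{comm}
\begin{split}
\av{[A_\kk,A_\kk^\dagger]}&=0,\\
\av{\{A_\kk,A_\kk^\dagger\}}&=\frac{\ok I_{-1}}2+\frac{1-w}{2\gk}.
\end{split}
\end{equation}
By Eq.~\eqref{gauss}, $\ok I_{-1}\le\ok\sqrt{I_0I_{-2}}\le\sqrt w$. Equation \eqref{wlarge} and $\gk\le6g$ then give
\begin{equation}\label{anti}
0\le\av{\{A_\kk,A_\kk^\dagger\}}\le\frac2{\gk}.
\end{equation}

The commutator in Eq.~\eqref{comm} vanishes at every energy. This reflects the sector structure and says nothing about statistics. One can avoid the effect by replacing $p_\kk$ with the velocity, which preserves the sector. For $\tilde A_\kk=(\ok\phi_\kk+i\dot\phi_\kk)/\sqrt{2\ok}$ we find
\begin{align*}
\av{[\tilde A_\kk,\tilde A_\kk^\dagger]}&=w,\\
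\av{\{\tilde A_\kk,\tilde A_\kk^\dagger\}}&=\frac12\Big(\ok I_{-1}+\frac{I_1}{\ok}\Big)\ge w.
\end{align*}
The mixed terms in the anti-commutator drop out because $\Omega$ is real. Since $I_1\le\sqrt{wI_2}$, Eqs.~\eqref{tail} and \eqref{I2} show that both quantities tend to $1$ as $g\to0$ at fixed $a\ok$. This is the usual bosonic limit. By Eq.~\eqref{wlarge} they are at most $6/\gk^2$ and $\sqrt6/\gk$, respectively.

With either choice of operators, {\it the vacuum commutator and anti-commutator both tend to zero as $\gk\to\infty$}. The limiting value $1/2$ of Ref.~\cite{HK} is a property of the trial state.

\subsection{Modified dispersion relation}

In this subsection $g$ is smaller than a suitable numerical constant. We first bound $D_\kk$ from below by Bogoliubov's inequality. Choose a smooth periodic function $\vartheta$ with $\vartheta(\theta)=\theta$ for $|\theta|\le\pi/2$. Equation \eqref{tail} gives
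\begin{equation*}
\delta^2\equiv\av{(1-\vartheta'(\theta_j))^2}\le Ce^{-1/(24g)}.
\end{equation*}
Let $O=\sum_jf_j\vartheta(\theta_j)$, with $f$ a mode function. Then $|\av{[\phi(f),O]}|\ge(1-\delta)/\sqrt J$. The Cauchy--Schwarz inequality and Eq.~\eqref{double} bound the square of the same quantity by $D_\kk\av{(f\vartheta',Kf\vartheta')}$. Writing $f\vartheta'=f-f(1-\vartheta')$ and using the triangle inequality, we get
\begin{equation*}
1-\delta\le\sqrt{D_\kk}\,(\ok+6\delta/a).
\end{equation*}
Together with Eq.~\eqref{gauss} this shows that
\begin{equation}\label{static}
\ok\le D_\kk^{-1/2}\le\ok+Ca^{-1}e^{-c/g}.
\end{equation}

Next we compute $w$. Let $\bar\gamma=N^{-1}\sum_\kk\gk$, a number of order $g$. H\"older's inequality, with Eqs.~\eqref{gauss} and \eqref{I2}, yields
\begin{align*}
I_1&\ge I_0^{3/2}I_{-2}^{-1/2}\ge w^{3/2}\ok,\\
I_{-1}&\ge I_0^{3/2}I_2^{-1/2}\ge\frac{w^{3/2}}{\ok+Cg/a}.
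\end{align*}
The average of $I_1$ over $\kk$ is $2J\av{\sin^2\theta_j}\le M(1-w)$, so the first line gives $1-w\ge w^{3/2}\bar\gamma$. The second line gives $\ok^2I_{-1}\ge\ok-Cg/a$. We insert this in
\begin{equation*}
E_{\rm vac}=NJ(1-w)+\frac14\sum_\kk\ok^2I_{-1}
\end{equation*}
and compare with Eq.~\eqref{Evac} to find $1-w\le\bar\gamma+Cg^2$. Thus $w=1-\bar\gamma+O(g^2)$.

In an interacting theory $\phi_\kk$ excites many levels. We define their mean energy by $\bar E_\kk^2=I_0/I_{-2}$, which is the position of the pole when there is only one. We have shown that
\begin{equation}\label{disp}
\begin{split}
\bar E_\kk&=\sqrt w\,\big[\ok+O(a^{-1}e^{-c/g})\big],\\
w&=1-\bar\gamma+O(g^2),
\end{split}
\end{equation}
uniformly in $N$, $m$ and $\kk$. Since $w$ does not depend on $\kk$, {\it the mean dispersion relation has no cubic term at any order in $g$}. The whole perturbative correction is a change of speed.

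The spectral weight is concentrated near $\bar E_\kk$, because Eqs.~\eqref{gauss} and \eqref{I2} give
\begin{equation*}
\sum_rZ_r\Big(E_r-\frac{\bar E_\kk^2}{E_r}\Big)^2=I_2-\frac{w^2}{D_\kk}\le\frac{Cg^2}{a^2}.
\end{equation*}
Suppose that, as $g\to0$ at fixed $a$ and $\ok$, only one level of momentum $\kk$ lies within a fixed distance of $\bar E_\kk$. By the last inequality, the other levels contribute $O(g^2)$ to $I_0$ and $I_{-2}$. That level then has energy $\bar E_\kk+O(g^2)$.

\section{Screening}

We now let $g$ be arbitrary and prove Eq.~\eqref{main}. A correlation inequality allows us to weaken the interaction, first to that of a classical three dimensional model and then to that of a hierarchical model. The latter is controlled by a recursion.

\subsection{Euclidean time evolution}

Consider finitely many independent paths $x_i:[0,\tau]\to\ZZ$. Each starts at an arbitrary integer, with counting measure, and makes steps $+1$ and $-1$ at rate $J/2$ each. Let $\bar x_i$ be its time average. By a linear functional we mean a finite linear combination of values and time averages of the paths.

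For a quadratic form $Q\ge\epsilon\sum_i\bar x_i^2$ with $\epsilon>0$, let $\av{\cdot}_Q$ be the normalized average with weight $e^{-Q/2}$. Linear functionals have all moments, since a path differs from its average by at most its number of jumps.

Take two independent copies $x$ and $x'$ of this system, and put $x^\pm=x\pm x'$. Condition on the times at which $x_i$ or $x_i'$ jumps, and on the parity of $x_i^+(0)$, for every $i$. The starting points $x^+(0)$ and $x^-(0)$ then run independently over the integers of the given parities. At each jump, the four equally likely moves of $(x_i,x_i')$ become the four choices of sign for the steps of $(x_i^+,x_i^-)$. The weight factorizes as well, because $Q(x)+Q(x')=[Q(x^+)+Q(x^-)]/2$.

Thus $x^+$ and $x^-$ are conditionally independent and have the same distribution. For linear functionals $F$ and $G$ it follows that
\begin{multline*}
\av{F^2G^2}_Q-\av{F^2}_Q\av{G^2}_Q\\
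=\tfrac12\av{F(x^+)G(x^+)F(x^-)G(x^-)}\ge0.
\end{multline*}
Differentiating along the segment from $Q$ to $Q'$, we conclude that
\begin{equation}\label{mono}
\av{F^2}_{Q'}\le\av{F^2}_Q
\end{equation}
whenever $Q'-Q$ is a sum or a time integral of squares of linear functionals. This is Ginibre's duplication argument \cite{Gin}. Versions for integer valued fields in discrete time appear in Refs.~\cite{FP,RS,AHPS,vEL}.

The Feynman--Kac formula represents $e^{-TH_0}$ by $N$ such random walks $n_j(t)$ on $[0,T]$, with $Q=\int_0^T(n,Kn)\,dt$. We sum freely over both end points. Since $\Omega$ is positive and the spectrum is discrete,
\begin{equation*}
D(f)=\frac1J\lim_{T\to\infty}\frac1T\Big\langle\Big[\int_0^T(f,n(t))\,dt\Big]^2\Big\rangle_Q .
\end{equation*}

Cut $[0,T]$ into intervals of length $\tau$. The walks can be recovered from independent paths on these intervals by adding $\kappa$ times the squared mismatch at each junction to $Q$ and letting $\kappa\to\infty$. On each interval,
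\begin{equation*}
\int(x,Kx)\,dt=\tau(\bar x,K\bar x)+\int\big(x-\bar x,K(x-\bar x)\big)\,dt.
\end{equation*}
By Eq.~\eqref{mono}, the variance can only grow if we drop the junction terms and the last integral. The intervals are then independent and centered, and only the time averages interact. From now on we write $x_j$ for $\bar x_j$. We have obtained
\begin{equation}\label{classical}
D(f)\le\frac\tau J\av{(f,x)^2}_{\tau K}.
\end{equation}

The right hand side refers to a classical model with weight $e^{-\tau(x,Kx)/2}\prod_j\rho(dx_j)$. A path without jumps has an integer average, and any other path has an average that is uniform modulo $1$. Therefore
\begin{equation}\label{rho}
\rho=\zeta\sum_{n\in\ZZ}\delta_n+(1-\zeta)\,dx,\qquad\zeta=e^{-J\tau}.
\end{equation}

We choose $\tau=a\min(1,1/g)$ and set $\beta=4\min(g,1)$. Then $\tau/J=\beta a^2$ and $\zeta\ge e^{-1/(4g)}$. Let $\cE_\Lambda$ be the sum of $(x_j-x_l)^2$ over nearest neighbor bonds inside a box $\Lambda$, and let $\cE$ be this sum for the whole cube. The comparison with the Laplacian made in Sec.~III\,A gives
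\begin{equation}\label{Kbound}
\begin{split}
(x,\omega^2x)&\ge a^{-2}\cE+m^2|x|^2,\\
\tau(x,Kx)&\ge\beta\cE+\epsilon|x|^2,
\end{split}
\end{equation}
for all sufficiently small $\epsilon>0$.

\subsection{Hierarchical model}

Write $x_\Lambda$ for the mean of $x$ over $\Lambda$. For a box with at most $s$ sites per side, the Poincar\'e inequality states that
\begin{equation}\label{poincare}
\sum_{j\in\Lambda}(x_j-x_\Lambda)^2\le\frac{s^2}4\cE_\Lambda.
\end{equation}
Suppose that $\Lambda$ is a cube whose side is a power of $2$. Join a site $j\in\Lambda$ to $\Lambda$ by nested cubes of sides $1,2,4,\ldots$. By Eq.~\eqref{poincare}, the means over the cubes of sides $2^{i-1}$ and $2^i$ differ by at most $(2^{1-i}\cE_\Lambda)^{1/2}$. Summing over $i$ gives
\begin{equation}\label{transient}
(x_j-x_\Lambda)^2\le12\,\cE_\Lambda,
\end{equation}
whatever the size of $\Lambda$. This step would fail in two space dimensions.

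Let $R$ be a power of $2$, to be fixed later, and let $L=R^3$. Assume for now that $S\ge L$. Divide each axis into $2^\sigma$ intervals of between $L$ and $2L$ sites. This divides the graph into blocks $B$. In each block choose a cube of side $L$, split it into $L$ small cubes of side $R^2$, and mark one site in every small cube. Let $y_B$ be the mean of $x$ over the $L$ marked sites of $B$.

We apply Eq.~\eqref{transient} to the small cubes and Eq.~\eqref{poincare} to $B$. Since each small cube contains $L^2$ sites, the sum $\sum'$ over marked sites satisfies
\begin{equation*}
{\sum_{j\in B}}'(x_j-x_B)^2\le24\,\cE_B+\frac2{L^2}\sum_{j\in B}(x_j-x_B)^2\le26\,\cE_B.
\end{equation*}
Equivalently,
\begin{equation}\label{marked}
{\sum_{j\in B}}'(x_j-y_B)^2+L(y_B-x_B)^2\le26\,\cE_B.
\end{equation}
Combining this with Eq.~\eqref{poincare}, for one block and for a pair of adjacent blocks, we find
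\begin{align}
\sum_{j\in B}(x_j-y_B)^2&\le CL^2\cE_B,\label{inside}\\
\sum_{B\sim B'}(y_B-y_{B'})^2&\le\frac CL\,\cE.\label{between}
\end{align}

Now bisect the array of blocks repeatedly, along the three axes in turn. This produces a binary tree of clusters. A cluster $X$ of level $\ell$ contains $2^\ell$ blocks and has at most $2^{\lceil\ell/3\rceil}$ blocks per side. Let $y_X$ be the mean of $y_B$ over $X$. For $\ell\ge1$, let $\Delta_X=y_{X_1}-y_{X_2}$, where $X_1$ and $X_2$ are the halves of $X$. Equation \eqref{poincare}, applied to the array of blocks, gives
\begin{equation}\label{Delta}
\Delta_X^2\le4\cdot2^{-\ell/3}\sum_{B\sim B'\text{ in }X}(y_B-y_{B'})^2.
\end{equation}

Define the hierarchical form
\begin{equation*}
Q_*=b\sum_B{\sum_{j\in B}}'(x_j-y_B)^2+\sum_{\ell\ge1}\kappa_\ell\sum_{X\text{ of level }\ell}\Delta_X^2,
\end{equation*}
with
\begin{equation*}
b=\beta/52,\qquad\kappa_\ell=128(\ell+\ell_0).
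\end{equation*}
The numerical constant $\ell_0$ will be fixed independently of $g$ and $L$. The series $\sum_\ell\kappa_\ell2^{-\ell/3}$ converges, so Eqs.~\eqref{marked}, \eqref{between} and \eqref{Delta} give $Q_*\le(\beta/2+C/L)\cE$. Hence
\begin{equation}\label{compare}
Q_*\le\beta\cE\quad\text{if }L\ge C/\beta.
\end{equation}

\subsection{Recursion}

Let $Q_X$ consist of the terms of $Q_*$ that involve only blocks in $X$. On the marked sites of $X$, consider the measure $e^{-Q_X/2}\prod_j\rho(dx_j)$. It is invariant under a common integer shift of the $x_j$, and it has finite mass modulo this shift. We normalize it and denote the average by $\av{\cdot}_X$.

For shift invariant observables, $\av{\cdot}_X$ is the limit of $\av{\cdot}_{Q_X+\epsilon|x|^2}$ as $\epsilon\to0$. This follows by dominated convergence, since the sum of $\sqrt\epsilon\,e^{-\epsilon|x|^2/2}$ over shifts is bounded and tends to a constant.

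For $X$ of level $\ell$, we measure the locking of the field by
\begin{equation*}
s_\ell=\av{\operatorname{dist}(y_X,\ZZ)^2}_X.
\end{equation*}

We start with a single block. Introduce a real variable $\psi$ such that $\psi-y_B$ is an independent centered Gaussian of variance $1/(bL)$. The joint weight is then $\exp[-b\sum_j'(x_j-\psi)^2/2]$. Integrating out the $x_j$ with Eq.~\eqref{rho} and Poisson summation, we find that $\psi$ has density proportional to $\Theta(\psi)^L$, where
\begin{equation*}
\Theta(\psi)=1+2\zeta\sum_{q\ge1}z^{q^2}\cos2\pi q\psi,\qquad z=e^{-2\pi^2/b}.
\end{equation*}
Since $b\le1/13$, we have $1/2\le\Theta\le3/2$. For $|\psi|\le1/2$, the difference $\Theta(0)-\Theta(\psi)=4\zeta\sum_qz^{q^2}\sin^2\pi q\psi$ lies between $16\zeta z\psi^2$ and $8\pi^2\zeta z\psi^2$. Comparison with Gaussian integrals on this interval gives $\av{\psi^2}\le C/(L\zeta z)$ whenever $L\zeta z\ge1$.

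Moreover, $\av{\cos2\pi\psi}=e^{-2\pi^2/(bL)}\av{\cos2\pi y_B}$, and this is positive if $L\zeta z$ is large enough. In that case
\begin{equation}\label{s0}
8s_0\le1-\av{\cos2\pi y_B}\le1-\av{\cos2\pi\psi}\le\frac C{L\zeta z}.
\end{equation}

For the inductive step, write $s=s_{\ell-1}$ and $\kappa=\kappa_\ell$. We have $Q_X=Q_{X_1}+Q_{X_2}+\kappa\Delta_X^2$. Before the last term is included, and modulo the common shift,
\begin{equation*}
y_{X_1}=n+\xi_1,\qquad y_{X_2}=\xi_2.
\end{equation*}
Here $n\in\ZZ$ has counting measure, and $\xi_1,\xi_2\in[-1/2,1/2]$ are independent symmetric variables of variance $s$. (An atom at a half-integer is split equally between $\pm1/2$.) We write $\mathbb{E}$ for their average. The last term supplies the weight $e^{-\kappa\Delta^2/2}$, with $\Delta=n+\xi_1-\xi_2$.

The term $n=0$ contributes at least $1-\kappa s$ to the normalization. It contributes at most $s/2$ to the unnormalized average of $\operatorname{dist}(y_X,\ZZ)^2$, and at most $2s$ to that of $\Delta^2$. The terms $n\ne0$ contribute to either average at most
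\begin{equation*}
W=\mathbb{E}\sum_{n\ne0}(1+\Delta^2)e^{-\kappa\Delta^2/2}.
\end{equation*}
If $|\xi_1-\xi_2|\le3/4$, then $|\Delta|\ge1/4$ for all $n\neq0$, and the sum is at most $Ce^{-\kappa/64}$. Otherwise both $|\xi_1|$ and $|\xi_2|$ exceed $1/4$. This has probability at most $(16s)^2$, and the sum is at most $C$. So $W\le C(s^2+e^{-\kappa/64})$ and, provided $\kappa s<1$,
\begin{equation}\label{rec}
s_\ell\le\frac{s/2+W}{1-\kappa s},\qquad
\av{\Delta_X^2}_X\le\frac{2s+W}{1-\kappa s}.
\end{equation}

Put $\delta_\ell=2^{-\ell-\ell_0}$ and suppose that $s_{\ell-1}\le2\delta_{\ell-1}$. Then $W\le C\delta_\ell^2$, and $\kappa s\le512(\ell+\ell_0)\delta_\ell\le1/2$ if $\ell_0$ is large. Equation \eqref{rec} becomes
\begin{equation*}
\frac{s_\ell}{\delta_\ell}\le\frac{s_{\ell-1}}{\delta_{\ell-1}}+C(\ell+\ell_0)\delta_\ell,
\end{equation*}
with $C$ independent of $\ell_0$. We fix $\ell_0$ so large that the last term sums to at most $1$ over $\ell\ge1$. By induction, $s_0\le\delta_0$ then implies $s_\ell\le2\delta_\ell$ at all levels, and therefore
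\begin{equation}\label{levels}
\av{\Delta_X^2}_X\le C\,2^{-\ell}.
\end{equation}

It remains to choose $L$. Let it be the smallest power of $8$ above $C_0/(\zeta z)$, with $C_0$ a large numerical constant. Then $s_0\le\delta_0$ by Eq.~\eqref{s0}. Since $\zeta z\le\beta$, the condition in Eq.~\eqref{compare} holds too. Our choices of $\tau$ and $b$ give
\begin{equation}\label{L}
L\le Ce^{C/g}.
\end{equation}

\subsection{Absence of a massless pole}

Let $f$ be a mode function with $\kk\ne0$, and put $f_B=\sum_{j\in B}f_j$. Then $\sum_Bf_B=0$ and $\sum_Bf_B^2\le8L^3$. Split $f=f'+f''$ by
\begin{equation*}
(f',x)=\sum_Bf_By_B,\quad
(f'',x)=\sum_B\sum_{j\in B}f_j(x_j-y_B).
\end{equation*}
Equations \eqref{inside} and \eqref{Kbound} give $(f'',x)^2\le Ca^2L^2(x,\omega^2x)$ for all $x$. Taking $x=\omega^{-2}f''$ and using Eq.~\eqref{gauss}, we get $D(f'')\le Ca^2L^2$.

For $f'$ we expand in the orthonormal Haar basis of the tree. Because the $f_B$ sum to zero,
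\begin{equation*}
(f',x)=\sum_Xc_X2^{\ell/2-1}\Delta_X,\qquad\sum_Xc_X^2=\sum_Bf_B^2,
\end{equation*}
where $\ell$ is the level of $X$. By Eqs.~\eqref{mono}, \eqref{Kbound} and \eqref{compare}, we may replace $\tau K$ in Eq.~\eqref{classical} by $Q_*+\epsilon|x|^2$.

In that model the $\Delta_X$ are uncorrelated. Indeed, label two distinct clusters so that $X'$ is not contained in $X$. Exchanging the marked variables in the two halves of $X$ is a symmetry that reverses $\Delta_X$ and fixes $\Delta_{X'}$.

By Eq.~\eqref{mono} again, the variance of $\Delta_X$ can only grow when $Q_*$ is replaced by $Q_X$. Letting $\epsilon\to0$ and using Eq.~\eqref{levels}, we obtain
\begin{equation*}
D(f')\le C\beta a^2\sum_Xc_X^2\le Ca^2L^3.
\end{equation*}

Since $D(f)\le2D(f')+2D(f'')$, it follows that $D_\kk\le Ca^2L^3$. In the remaining case $S<L$, this bound follows directly from Eq.~\eqref{gauss} and $|\kk|\ge2\pi/(Sa)$. With Eqs.~\eqref{gauss} and \eqref{L}, we have proved that
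\begin{equation}\label{screen}
D_\kk\le\frac1{\max(\ok^2,\mu^2)},\qquad\mu=c\,a^{-1}e^{-C/g}.
\end{equation}

To restore the frequency, note that $t/(1+\nu^2t)$ is concave in $t$. Jensen's inequality with $t=E_r^{-2}$ and weights $Z_r/w$ gives
\begin{equation*}
D(\kk,\nu)\le\frac1{\nu^2/w+1/D_\kk}.
\end{equation*}
As $w\le1$, this completes the proof of Eq.~\eqref{main}.

Equation \eqref{screen} also bounds the total residue below any energy $E$:
\begin{equation}\label{weight}
\sum_{E_r\le E}Z_r\le\frac{E^2}{\mu^2}.
\end{equation}
A branch of excitations whose energy tends to zero must therefore decouple from the field. In other words, {\it the polymer scalar field has no massless pole at any value of the polymer scale, even when its bare mass is sent to zero}.

At small $g$, Eqs.~\eqref{static} and \eqref{screen} show that every limiting value of $aD_\kk^{-1/2}$, as $N\to\infty$ and $m,\kk\to0$ with $\kk\ne0$, lies between $ce^{-C/g}$ and $Ce^{-c/g}$. The screening scale is thus nonzero but invisible in perturbation theory.

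\section{Discussion}

We have determined how the position space polymer field behaves in its exact vacuum. At large $\gk$ the fluctuations freeze, and the anti-commutator decays along with the commutator. At small $g$ there is a wide range of momenta in which the mean dispersion relation is that of a free field with a reduced speed. At the lowest momenta the field is screened for every $g$. In particular, the interaction between weak static sources, whose Fourier transform is proportional to $D_\kk$, has no Coulomb tail.

Equation \eqref{disp} explains the origin of the cubic term. For a single oscillator the average $\bar\gamma$ is just $\gk$, and the formula becomes $\bar E^2=\ok^2(1-\gk+\cdots)$. This agrees with the momentum space model of Ref.~\cite{HHS}. In the position space theory the polymer term couples all modes, so each one feels the zone average $\bar\gamma$ in place of its own $\gk$. Lorentz violation is then not suppressed by $|\kk|/M$. This is an instance of the general mechanism of Collins {\it et al.}\ \cite{CPSUV}. A change of speed was also found perturbatively in a spherically symmetric polymer model \cite{GPR}.

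There is a consequence for refining the graph. If $a\to0$ while $g$ stays bounded away from zero, as it does at fixed $M$, then Eq.~\eqref{main} forces the propagator to vanish at every $\kk\ne0$. A continuum limit in which $\phi$ propagates requires $M$ to grow faster than $1/a$.

The results have limits. We have proved a bounded propagator and Eq.~\eqref{weight}, but not a strict spectral gap or exponential decay of correlations, which the expansion of Ref.~\cite{GM} does give for the classical model at high temperature. Equation \eqref{disp} concerns the mean energy, and identifies an individual level only under the condition stated after it. The graph is assumed to be cubic, and the constants in the exponents are far from sharp.

Several questions follow naturally: (i) whether the spectrum has a strict gap for every $g$, (ii) the exact exponent of the screening scale, for which finer studies of hierarchical models \cite{BH} may be a guide, (iii) the extension to irregular graphs and curved backgrounds, and (iv) whether the detector effects found in the momentum space model \cite{Kaj,HL} have a counterpart here.

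\end{document}
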